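\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sat}{\operatorname{sat}}

\title{On the Smallest Maximal Intersection--Union Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
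\maketitle

\begin{abstract}
A family of subsets of an $n$-set is a $(t,s)$-family if any two members share at least $t$ points and together miss at least $s$ points. Katona asked how large such a family can be. We study the corresponding saturation problem, in the sense of Erd\H{o}s and Kleitman: how small can an inclusion-maximal $(t,s)$-family be? For $t=s=1$, the classical case of IU-families, we prove that the answer is $n^{\log^* n+O(1)}$, where $\log^*$ is the iterated logarithm. The same formula holds for maximal cross-Sperner pairs. For all other positive $t$ and $s$, we show that the answer lies between $n/(t+s+2)$ and $2^{t+s}n^C$, where $C$ is an absolute constant. Thus the IU case is the only one with superpolynomial growth.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. For $\cF\subseteq2^{[n]}$, let $\cF^c$ be the family of complements of its members, and let $\cF^\uparrow$ be the family of all sets containing a member of $\cF$. Logarithms without a base are binary. Define
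\[
T(0)=1,\qquad T(i+1)=2^{T(i)},\qquad \log^*n=\min\{i:T(i)\ge n\}.
\]
For positive integers $t,s$ with $t+s\le n$, we call $\cF$ a \emph{$(t,s)$-family} if
\[
|F\cap G|\ge t\quad\text{and}\quad|F\cup G|\le n-s\qquad\text{for all }F,G\in\cF,
\]
where $F=G$ is allowed. A $(1,1)$-family is also called an \emph{IU-family}. The word \emph{maximal} always refers to inclusion.

Daykin and Lov\'asz \cite{DL} and Seymour \cite{Seymour} proved that the largest IU-families have $2^{n-2}$ members. Katona asked for the maximum size of a $(t,s)$-family in general. Frankl \cite{Frankl} answered this when $\min\{t,s\}=1$, and Chang, Frankl and Wang \cite{CFW} recently answered it for $t,s\ge2$ and $n\ge2^{15}(t+s-2)^3$. Further results on IU-families can be found in \cite{FK,HKT}.

Erd\H{o}s and Kleitman \cite{EK} proposed studying also the \emph{smallest} maximal families under intersection conditions. For intersecting families there is nothing to ask, since every maximal one has $2^{n-1}$ members \cite{EKR}. For $k$-wise intersecting families the minimum has order $2^{n/(k-1)}$, by work of Balogh et al.\ \cite{Balogh} and Janzer \cite{Janzer}. For families without $k$ pairwise disjoint members it is at least $(1-1/k)2^n$, by a theorem of Buci\'c, Letzter, Sudakov and Tran \cite{BLST}; see also \cite{GWX}. The analogous question for $k$-Sperner families was treated in \cite{SatSperner}.

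We take up this question for Katona's families. Let $\sat(n;t,s)$ be the minimum size of a maximal $(t,s)$-family in $2^{[n]}$.

\begin{problem}\label{prob:main}
For fixed $t,s\ge1$, determine the growth of $\sat(n;t,s)$.
\end{problem}

We have not found Problem~\ref{prob:main} stated explicitly in print, and we know of no earlier estimate beyond the upper bounds given by the maximum size. In contrast with the intersection conditions listed above, the answer is never exponential.

\subsection{Saturation results for IU-families}

Our first theorem determines the exponent of $\sat(n;1,1)$ up to an additive constant.

\begin{theorem}\label{thm:IU}
For every $n\ge10$,
\[
\tfrac12\,n^{\log^*n-5}<\sat(n;1,1)\le2\,n^{\log^*n+3}.
\]
\end{theorem}

The lower bound holds in a wider setting. A pair $(\cA,\cB)$ of subfamilies of $2^{[n]}$ is \emph{cross-Sperner} if $A\not\subseteq B$ and $B\not\subseteq A$ for all $A\in\cA$ and $B\in\cB$. It is \emph{maximal} if neither family can be enlarged without losing this property. Large cross-Sperner pairs were studied in \cite{Seymour,CrossSperner}, and their connection with IU-families goes back to Seymour.

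\begin{theorem}\label{thm:cross}
Let $n\ge10$. Every maximal cross-Sperner pair $(\cA,\cB)$ in $2^{[n]}$ satisfies
\[
|\cA|+|\cB|>n^{\log^*n-5},
\]
and some such pair satisfies $|\cA|+|\cB|\le4n^{\log^*n+3}$.
\end{theorem}

The iterated logarithm comes from hypergraph Ramsey theory. For the lower bounds, we localize the generating antichains of two up-sets to a small part of the ground set and then adapt the end-homogeneous sequences of Erd\H{o}s and Rado \cite{ER}. For the upper bounds, we use known colorings of the shift graphs of Erd\H{o}s and Hajnal \cite{EH}. The color-reduction step is that of Harner and Entringer \cite{HE}, and shift graphs were applied to Ramsey numbers by Duffus, Lefmann and R\"odl \cite{DLR}. The same two mechanisms underlie the $\log^*n$ bounds for distributed coloring in \cite{CV,Linial}.

\subsection{Saturation results for $(t,s)$-families}

Strengthening either of the two conditions changes the answer.

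\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, whenever $t,s\ge1$ and $n\ge t+s\ge3$,
\[
\frac{n}{t+s+2}\le\sat(n;t,s)\le2^{t+s}n^C.
\]
\end{theorem}

Together, Theorems~\ref{thm:IU} and~\ref{thm:general} give the following dichotomy for Problem~\ref{prob:main}.

\begin{corollary}
For fixed $t,s\ge1$, the function $\sat(n;t,s)$ is bounded by a polynomial in $n$ if and only if $(t,s)\ne(1,1)$.
\end{corollary}

We do not determine the exact degree of growth when $t+s\ge3$. The constant $C$ in our proof comes from a Ramsey number and is presumably far from best possible.

Section~\ref{sec:generators} bounds the ground set of a pair of up-sets that agree on all large sets but have separated generators. This bound is applied in Section~\ref{sec:IU} to prove Theorems~\ref{thm:IU} and~\ref{thm:cross}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. The only outside results used are Ramsey's theorem and the Lov\'asz Local Lemma.

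\section{Generating antichains for separated pairs}\label{sec:generators}

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. We often use the fact that an $m$-set has at most $(m+1)^\ell$ subsets of size at most $\ell$.

Let $R$ be a finite set. An \emph{up-set} on $R$ is a subfamily of $2^R$ closed under taking supersets, and its \emph{generators} are its inclusion-minimal members. A pair $(\cP,\cQ)$ of up-sets on $R$ is \emph{separated} if $\cP\cup\cQ\ne\varnothing$, no generator of $\cP$ belongs to $\cQ$, and no generator of $\cQ$ belongs to $\cP$. A generator of the pair is a generator of $\cP$ or of $\cQ$.

The pair has \emph{rank at most $c$} if every member of the symmetric difference $\cP\mathbin\triangle\cQ$ has size at most $c$. All generators of a separated pair lie in $\cP\mathbin\triangle\cQ$. Hence, if the rank is at most $c$, they too have size at most $c$.

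\begin{lemma}\label{lem:separated}
Let $(\cA,\cB)$ be a maximal cross-Sperner pair in $2^{[n]}$. Then $(\cA^\uparrow,\cB^\uparrow)$ is separated, and
\[
\cA^\uparrow\setminus\cB^\uparrow=\cA,\qquad\cB^\uparrow\setminus\cA^\uparrow=\cB.
\]
\end{lemma}

\begin{proof}
The cross-Sperner property gives $\cA\subseteq\cA^\uparrow\setminus\cB^\uparrow$. Conversely, let $X\in\cA^\uparrow\setminus\cB^\uparrow$. Then $X$ contains no member of $\cB$. It is also contained in no member of $\cB$, because it contains a member of $\cA$. Maximality gives $X\in\cA$. The second identity follows by symmetry.

Every generator of $\cA^\uparrow$ belongs to $\cA$, and so lies outside $\cB^\uparrow$. The same holds with the two families exchanged. Finally, $\cA\cup\cB\ne\varnothing$ by maximality.
\end{proof}

Fixing some points to be present need not preserve separation. The next lemma shows that it does when the fixed points are chosen minimally.

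\begin{lemma}\label{lem:localize}
Let $(\cP,\cQ)$ be a separated pair on $R$, and let $Z,Y\subseteq R$ be disjoint with $Z\cup Y\in\cP\cup\cQ$. Among the generators contained in $Z\cup Y$, choose $G$ with $|G\cap Z|$ minimum. Put $Z'=G\cap Z$ and
\[
\cP'=\{X\subseteq Y:Z'\cup X\in\cP\},\qquad
\cQ'=\{X\subseteq Y:Z'\cup X\in\cQ\}.
\]
If $X$ is a generator of $\cP'$, then $Z'\cup X$ is a generator of $\cP$, and likewise for $\cQ'$ and $\cQ$. Moreover, $(\cP',\cQ')$ is a separated pair on $Y$.
\end{lemma}

\begin{proof}
Let $X$ be a generator of $\cP'$, and choose a generator $H$ of $\cP$ inside $Z'\cup X$. The choice of $G$ forces $H\cap Z=Z'$. Therefore $H\cap Y$ is a member of $\cP'$ contained in $X$, and so it equals $X$. Thus $Z'\cup X=H$. In particular $Z'\cup X\notin\cQ$, that is, $X\notin\cQ'$.

The argument for generators of $\cQ'$ is identical. Since $G\cap Y\in\cP'\cup\cQ'$, the pair $(\cP',\cQ')$ is separated.
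\end{proof}

For $c\ge0$, let $M_c$ be the supremum of $|R|$ over all finite sets $R$ carrying a separated pair of rank at most $c$. The empty set carries the pair $(\{\varnothing\},\varnothing)$, so $M_c\ge0$. We now show that $M_c$ is finite.

\begin{lemma}\label{lem:step}
We have $M_0=0$. For $c\ge1$, with $\ell=M_{c-1}+c+1$ and $N=(c+\ell)^{c-1}$, we have
\[
M_c<c+\ell\,4^N.
\]
\end{lemma}

\begin{proof}
In a separated pair of rank at most $0$, the only possible generator is $\varnothing$, say $\varnothing\in\cP\setminus\cQ$. For any $v\in R$, the set $\{v\}$ would lie in $\cP$, and hence in $\cQ$ by the rank condition. It would then be a generator of $\cQ$ lying in $\cP$. Therefore $R=\varnothing$.

Now let $c\ge1$. Suppose that $(\cP,\cQ)$ is a separated pair of rank at most $c$ on a set $R$ with $|R|\ge c+\ell4^N$. By symmetry, we may assume that $\cP$ has a generator $Z$. Note that $|Z|\le c$.

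\begin{claim}
There are distinct points $v_1,\ldots,v_\ell\in R\setminus Z$ such that, for every $i\in[\ell]$ and every $X\subseteq Z\cup\{v_1,\ldots,v_{i-1}\}$ with $|X|\le c-1$,
\begin{equation}\label{eq:homogeneous}
X+v_i\in\cP\iff X+v_\ell\in\cP,\qquad
X+v_i\in\cQ\iff X+v_\ell\in\cQ.
\end{equation}
\end{claim}

\begin{proof}
Begin with the reservoir $R\setminus Z$. Before choosing $v_i$, go through the sets $X\subseteq Z\cup\{v_1,\ldots,v_{i-1}\}$ of size at most $c-1$ that have not yet been treated. For each of them, divide the points $v$ of the reservoir into four classes according to whether $X+v\in\cP$ and whether $X+v\in\cQ$, and keep only a largest class. Then remove any point from the reservoir and call it $v_i$.

All treated sets lie in a set of size at most $c+\ell-1$, so there are at most $N$ of them. When $v_i$ is to be chosen, the reservoir therefore has at least $4^{-N}|R\setminus Z|-(i-1)\ge1$ points. Both $v_i$ and $v_\ell$ lie in the reservoir at that moment, which gives \eqref{eq:homogeneous}.
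\end{proof}

Put $Y=\{v_1,\ldots,v_\ell\}$. The set $Z\cup Y$ lies in $\cP$ and has more than $c$ points, so it also lies in $\cQ$. It thus contains a generator of $\cQ$. This generator is not in $\cP$, and hence does not contain $Z$.

Apply Lemma~\ref{lem:localize} to obtain $Z'$ and a separated pair $(\cP',\cQ')$ on $Y$, again of rank at most $c$. The preceding paragraph shows that $Z'$ is a proper subset of $Z$. Since $Z$ is a generator of $\cP$ and $Z\notin\cQ$, we have $Z'\notin\cP\cup\cQ$. Equivalently,
\begin{equation}\label{eq:no-empty}
\varnothing\notin\cP'\cup\cQ'.
\end{equation}

Define two up-sets on $Y-v_\ell$ by
\[
\cP''=\{X\subseteq Y-v_\ell:X+v_\ell\in\cP'\},\qquad
\cQ''=\{X\subseteq Y-v_\ell:X+v_\ell\in\cQ'\}.
\]
This pair has rank at most $c-1$. Also $Y-v_\ell\in\cP''\cup\cQ''$, because $Y\in\cP'\cup\cQ'$.

To see that the pair is separated, let $X$ be a generator of $\cP''$, and choose a generator $H$ of $\cP'$ inside $X+v_\ell$. Then $H-v_\ell\in\cP''$, so $H-v_\ell=X$. Suppose that $H=X$. By \eqref{eq:no-empty}, $X$ is nonempty; let $v_i$ be its point of largest index. By Lemma~\ref{lem:localize}, $Z'\cup X$ is a generator of $\cP$, so it has at most $c$ points. Applying \eqref{eq:homogeneous} to $Z'\cup(X-v_i)$ gives $X-v_i\in\cP''$, contrary to the minimality of $X$. Hence $H=X+v_\ell$. As $H\notin\cQ'$, we get $X\notin\cQ''$. The same reasoning applies to generators of $\cQ''$.

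We have found a separated pair of rank at most $c-1$ on $\ell-1=M_{c-1}+c$ points. This is impossible by the definition of $M_{c-1}$.
\end{proof}

Each unit of rank therefore costs only one exponential.

\begin{lemma}\label{lem:tower}
For every $c\ge1$, we have $(2M_c+2)^{c+1}<T(c+4)$.
\end{lemma}

\begin{proof}
For $c\ge1$, put $u_c=M_{c-1}+2c+1$ and $x_c=(2u_c)^{c+2}$. In the notation of Lemma~\ref{lem:step}, we have $u_c=c+\ell\ge3$ and $\ell\ge c+1$. That lemma gives
\[
u_{c+1}\le3c+2+\ell4^N\le2\ell4^N.
\]
Since $2+\log\ell\le2+\log(u_c-1)\le u_c$, it follows that
\[
\log(2u_{c+1})\le u_c+2u_c^{\,c-1}\le2u_c^{\,c}.
\]
Using $u_c\ge2c+1$, we obtain $\log x_{c+1}\le2(c+3)u_c^{\,c}\le x_c$. As $x_1=216\le T(4)$, induction yields $x_{c+1}\le T(c+4)$. Finally, $(2M_c+2)^{c+1}<(2u_{c+1})^{c+3}=x_{c+1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:IU} and \ref{thm:cross}}\label{sec:IU}

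We first connect the two theorems, and then prepare the colorings needed for the upper bounds.

\begin{lemma}\label{lem:IU-cross}
Let $n\ge2$. If $\cF\subseteq2^{[n]}$ is a maximal IU-family, then $(\cF,\cF^c)$ is a maximal cross-Sperner pair.
\end{lemma}

\begin{proof}
For $X,F\subseteq[n]$, the conditions $X\cap F\ne\varnothing$ and $X\cup F\ne[n]$ say exactly that $X$ and $[n]\setminus F$ are incomparable. Thus $(\cF,\cF^c)$ is cross-Sperner.

The family $\cF$ is nonempty, since $\{\{1\}\}$ is an IU-family. A set $X$ incomparable with all members of $\cF^c$ is therefore neither $\varnothing$ nor $[n]$. It follows that $\cF\cup\{X\}$ is an IU-family, and so $X\in\cF$. Taking complements shows that $\cF^c$ cannot be enlarged either.
\end{proof}

Let $R$ be a linearly ordered set. A \emph{shift coloring} of $\binom Rk$ is a map $\chi$ such that
\[
\chi(\{a_1,\ldots,a_k\})\ne\chi(\{a_2,\ldots,a_{k+1}\})
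\qquad\text{whenever }a_1<\cdots<a_{k+1}.
\]
For $k=1$, any injective map will do. The next two lemmas are standard; see \cite{DLR,EH,HE}. We prove them in order to keep track of the constants.

\begin{lemma}\label{lem:shift}
If $\binom Rk$ has a shift coloring with at most $\binom b{\lfloor b/2\rfloor}$ colors, then $\binom R{k+1}$ has a shift coloring with at most $b$ colors.
\end{lemma}

\begin{proof}
Regard the colors of $\chi$ as distinct $\lfloor b/2\rfloor$-subsets of $[b]$. For $a_1<\cdots<a_{k+1}$, choose
\[
\chi'(\{a_1,\ldots,a_{k+1}\})\in\chi(\{a_2,\ldots,a_{k+1}\})\setminus\chi(\{a_1,\ldots,a_k\}).
\]
For $a_1<\cdots<a_{k+2}$, the set $\chi(\{a_2,\ldots,a_{k+1}\})$ contains $\chi'(\{a_1,\ldots,a_{k+1}\})$ but not $\chi'(\{a_2,\ldots,a_{k+2}\})$. These two values are therefore different.
\end{proof}

\begin{lemma}\label{lem:two-colors}
Let $k\ge1$ and $|R|\le T(k)$. The $(k+1)$-subsets of $R$ can be colored red and blue so that every $(k+4)$-subset of $R$ contains a set of each color.
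\end{lemma}

\begin{proof}
Put $b_0=4$ and $b_{i+1}=\binom{b_i}{\lfloor b_i/2\rfloor}$. Then $b_1=6$, $b_2=20$ and $b_3=184756\ge2T(4)$. Since $\binom{2j}j\ge2^{j+1}$ for $j\ge3$, induction gives $b_i\ge2T(i+1)$ for $i\ge3$. Hence $b_i\ge T(i+1)$ for all $i\ge0$.

Order $R$ and color its points injectively with $b_{k-1}$ colors. Applying Lemma~\ref{lem:shift} $k-1$ times gives a shift coloring $\chi:\binom Rk\to[4]$. Color $\{a_1<\cdots<a_{k+1}\}$ red if $\chi(\{a_1,\ldots,a_k\})<\chi(\{a_2,\ldots,a_{k+1}\})$, and blue otherwise.

A $(k+4)$-set has five blocks of $k$ consecutive points. If all its $(k+1)$-subsets had one color, then $\chi$ would be strictly monotone on these five blocks. This is impossible with four values.
\end{proof}

\begin{proof}[\bf Proofs of Theorems~\ref{thm:IU} and~\ref{thm:cross}]
By Lemma~\ref{lem:IU-cross}, it is enough to prove the lower bound in Theorem~\ref{thm:cross} and the upper bound in Theorem~\ref{thm:IU}.

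Let $(\cA,\cB)$ be a maximal cross-Sperner pair, and put $c=\log^*n-5$. If one of the families is empty, then the other is $2^{[n]}$. Thus $|\cA|+|\cB|\ge2$, and we may assume $c\ge1$. Suppose that $|\cA|+|\cB|\le n^c$. Put $m=M_c+1$. Lemma~\ref{lem:tower} and the definition of $\log^*n$ give
\begin{equation}\label{eq:room}
(2m)^{c+1}<T(c+4)<n.
\end{equation}

Complementing all sets preserves maximal cross-Sperner pairs. We may therefore choose $Z\in\cA\cup\cB$ with $|Z|\le n/2$. By \eqref{eq:room}, we have $m\le n-|Z|$. Let $Y$ be a uniformly random $m$-subset of $[n]\setminus Z$. A fixed set $G$ with $|G\setminus Z|\ge c+1$ is contained in $Z\cup Y$ with probability at most $(2m/n)^{c+1}$. The expected number of members of $\cA\cup\cB$ that lie in $Z\cup Y$ and have more than $c$ points in $Y$ is thus at most
\[
n^c\left(\frac{2m}n\right)^{c+1}<1.
\]
Fix a set $Y$ for which there is no such member.

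By Lemma~\ref{lem:separated}, $(\cA^\uparrow,\cB^\uparrow)$ is separated and $\cA^\uparrow\mathbin\triangle\cB^\uparrow=\cA\cup\cB$. Lemma~\ref{lem:localize}, applied with $Z$ and $Y$, gives a set $Z'\subseteq Z$ and a separated pair $(\cP',\cQ')$ on $Y$. If $X\in\cP'\mathbin\triangle\cQ'$, then $Z'\cup X\in\cA\cup\cB$, and so $|X|\le c$. This pair has rank at most $c$ although $|Y|>M_c$, a contradiction. The lower bound follows.

For the upper bound, put $k=\log^*n$ and $R=[n-1]$. Since $n\ge10$, we have $2(k+1)<|R|$. Color $\binom R{k+1}$ as in Lemma~\ref{lem:two-colors}, and let
\[
\cF_0=\{A+n:A\text{ is red}\}\cup\{R\setminus B:B\text{ is blue}\}.
\]
Two sets of the first kind share $n$ and miss a common point of $R$. Two sets of the second kind share a point of $R$ and both miss $n$. The sets $A+n$ and $R\setminus B$ share $A\setminus B$ and both miss $B\setminus A$. These differences are nonempty, since $A$ and $B$ are distinct sets of the same size. Hence $\cF_0$ is an IU-family.

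Extend $\cF_0$ to a maximal IU-family $\cF$, and let $X\in\cF$. If $n\in X$, then $X\cup(R\setminus B)\ne[n]$ for every blue $B$. Thus $X\cap R$ contains no blue set, and $|X\cap R|\le k+3$. If $n\notin X$, then $X$ meets every red set. Thus $R\setminus X$ contains no red set, and $|R\setminus X|\le k+3$. Altogether, $|\cF|\le2n^{k+3}$.
\end{proof}

\section{The problem for $t+s\ge3$}\label{sec:general}

The main work is the case $(t,s)=(1,2)$. In Section~\ref{sec:IU} only two colors were available, which forced the uniformity to grow like $\log^*n$. Here we color triples with $O(\log\log n)$ colors, and record each color on a small auxiliary part of the ground set.

\subsection{A labelling of the middle layer}

We use the symmetric Lov\'asz Local Lemma \cite{EL}; see \cite[Chapter~5]{AS}. It applies to a finite collection of events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

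\begin{lemma}\label{lem:labels}
Let $a$ be sufficiently large, let $1\le q\le a^{1/4}$, and let $|W|=2a$. There are families $\cK_1,\ldots,\cK_q\subseteq\binom Wa$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The families are pairwise disjoint, and any two members of their union intersect.
\item Every $(a+1)$-subset of $W$ contains a member of $\cK_j$ for all but at most $19$ indices $j$.
\item For every $j\in[q]$ and $M\in\binom Wa\setminus\cK_j$, some $(a+1)$-subset of $W$ contains $M$ and contains no member of $\cK_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=(\ln a)/(2a)$, so that $2q\rho\le1$. Split $\binom Wa$ into complementary pairs, and make one random choice for each pair, independently. For each member $K$ of the pair and each $j\in[q]$, there is an outcome of probability $\rho$ in which $K$ is placed in $\cK_j$. These $2q$ outcomes are mutually exclusive, and with the remaining probability nothing is placed. Two $a$-subsets of $W$ are disjoint only if they are complementary, so (i) always holds.

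For $L\in\binom W{a+1}$, let $E_L$ be the event that there are at least $20$ indices $j$ for which $L$ contains no member of $\cK_j$. The $a$-subsets of $L$ pairwise intersect, so they lie in different complementary pairs. Hence
\[
\Pr(E_L)\le q^{20}(1-20\rho)^{a+1}\le a^5\cdot a^{-10}=a^{-5}.
\]

For $M\in\binom Wa$ and $j\in[q]$, let $E_{M,j}$ be the event that for every $y\in W\setminus M$ there is an $x\in M$ with $M-x+y\in\cK_j$. The $a^2$ sets $M-x+y$ are distinct and pairwise intersect, so they also lie in different complementary pairs. Since $(1-\rho)^a=(1-o(1))a^{-1/2}$, for large $a$ we have
\[
\Pr(E_{M,j})=\bigl(1-(1-\rho)^a\bigr)^a\le\exp(-\sqrt a/2)\le a^{-5}.
\]

Each event is determined by at most $a^2$ of the independent choices. Each choice is involved in at most $2(a+qa^2)\le4qa^2$ events. We may thus take $p=a^{-5}$ and $d=4a^{17/4}$ in the Local Lemma. For large $a$, there is an outcome in which none of the events occurs.

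The absence of the events $E_L$ gives (ii). If $M\notin\cK_j$, the absence of $E_{M,j}$ provides a point $y\notin M$ such that $M+y$ contains no member of $\cK_j$. This is (iii).
\end{proof}

\subsection{A small maximal $(1,2)$-family}

By Ramsey's theorem, there is an integer $r$ such that every coloring of the triples of an $r$-set with at most $19$ colors has a $4$-set whose triples all have the same color. We fix such an $r$.

\begin{proposition}\label{prop:12}
For all sufficiently large $n$, we have $\sat(n;1,2)\le n^r$.
\end{proposition}

\begin{proof}
Put $q=2\lceil\log(2\lceil\log n\rceil)\rceil$ and $a=q^4$. For large $n$, Lemma~\ref{lem:labels} applies and $4^a\le n$. Partition $[n]$ into sets $W$ and $R$ with $|W|=2a$, and take families $\cK_1,\ldots,\cK_q$ on $W$ as in that lemma.

Since $\binom{2j}j\ge2^j$, two applications of Lemma~\ref{lem:shift} give a shift coloring $\chi:\binom R3\to[q]$. No $4$-set has all its triples of one color. By the choice of $r$,
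\begin{equation}\label{eq:few-colors}
\text{a subset of $R$ whose triples use at most $19$ colors has fewer than $r$ points.}
\end{equation}

Let $\cF_0$ consist of the following two kinds of sets:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $K\cup Y$, where $Y\in\binom R3$ and $K\in\cK_{\chi(Y)}$;
\item $[n]\setminus(L\cup Y)$, where $Y\in\binom R3$ and $L\in\binom W{a+1}$ contains no member of $\cK_{\chi(Y)}$.
\end{enumerate}

We check that $\cF_0$ is a $(1,2)$-family. Two sets of kind (a) intersect by Lemma~\ref{lem:labels}(i), and they miss at least $|R|-6\ge2$ common points. Two sets of kind (b) share at least $|R|-6$ points. They miss at least two common points, because any two $(a+1)$-subsets of $W$ share at least two points.

Now consider a set $S=K\cup Y$ of kind (a) and a set $[n]\setminus S'$ of kind (b), where $S'=L\cup Y'$. They share $S\setminus S'$ and both miss $S'\setminus S$. Since $|S'|=|S|+1$, both required inequalities hold as soon as $S\not\subseteq S'$. If $S\subseteq S'$, then $Y=Y'$ and $K\subseteq L$, which the definition of kind (b) excludes.

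Extend $\cF_0$ to a maximal $(1,2)$-family $\cF$, and let $X\in\cF$.

Suppose first that $|X\cap W|\ge a$, and choose an $a$-set $M\subseteq X\cap W$. Let $Y\subseteq X\cap R$ be a triple, and put $j=\chi(Y)$. If $M\notin\cK_j$, then Lemma~\ref{lem:labels}(iii) gives an $(a+1)$-set $L\supseteq M$ with $[n]\setminus(L\cup Y)\in\cF_0$. The union of this set with $X$ misses at most the single point of $L\setminus M$, which is impossible. Hence $M\in\cK_j$. As $M$ lies in at most one of the families, all triples of $X\cap R$ have the same color. By \eqref{eq:few-colors}, $|X\cap R|<r$.

Suppose instead that $|X\cap W|\le a-1$. Then $W\setminus X$ contains an $(a+1)$-set. By Lemma~\ref{lem:labels}(ii), for all but at most $19$ colors $j$ there is a set $K\in\cK_j$ disjoint from $X$. For such a color, $R\setminus X$ contains no triple $Y$ with $\chi(Y)=j$, since $K\cup Y$ would be a member of $\cF_0$ disjoint from $X$. By \eqref{eq:few-colors}, $|R\setminus X|<r$.

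In both cases, $X$ is determined by $X\cap W$ and a subset of $R$ of size at most $r-1$. Therefore $|\cF|\le4^an^{r-1}\le n^r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Complementation shows that $\sat(n;t,s)=\sat(n;s,t)$. A maximal $(t,s)$-family is nonempty, since $\{[t]\}$ is a $(t,s)$-family. One more lemma reduces the upper bound to Proposition~\ref{prop:12}.

\begin{lemma}\label{lem:pad}
If $t,s\ge1$ and $n\ge t+s$, then $\sat(n+1;t+1,s)\le2\sat(n;t,s)$.
\end{lemma}

\begin{proof}
Let $\cG$ be a smallest maximal $(t,s)$-family in $2^{[n]}$. Adding the point $n+1$ to each member gives a $(t+1,s)$-family in $2^{[n+1]}$. Extend it to a maximal one $\cF$.

For $X\in\cF$, the set $X'=X\cap[n]$ satisfies $|X'\cap G|\ge t$ and $|X'\cup G|\le n-s$ for every $G\in\cG$. Since $\cG\ne\varnothing$, this also gives $t\le|X'|\le n-s$. The maximality of $\cG$ implies $X'\in\cG$, and hence $|\cF|\le2|\cG|$.
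\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:12} leaves only finitely many values of $n$. There is thus an absolute constant $C$ with $\sat(n;1,2)\le n^C$ for all $n\ge3$. By symmetry, assume $s\ge2$. Apply Lemma~\ref{lem:pad} $t-1$ times in the first parameter and $s-2$ times in the second. This gives
\[
\sat(n;t,s)\le2^{t+s-3}\sat(n-t-s+3;1,2)\le2^{t+s}n^C.
\]

For the lower bound, let $\cF$ be a maximal $(t,s)$-family and fix $S\in\cF$. Let $v\notin S$. The set $S+v$ shares at least $t$ points with every member of $\cF$. By maximality, either $S+v\in\cF$, or $|(S+v)\cup G|>n-s$ for some $G\in\cF$, where $G=S$ is allowed. In the latter case, $[n]\setminus(S\cup G)$ has exactly $s$ points and contains $v$.

At most $|\cF|$ points $v$ are of the first type, and at most $s|\cF|$ are of the second. Hence $n-|S|\le(s+1)|\cF|$. The same argument applied to $\cF^c$ gives $|S|\le(t+1)|\cF|$. Adding the two inequalities completes the proof.
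\end{proof}

\end{document}
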